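\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem*{cor-nonum}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\Bcl}{B^{\mathrm{cl}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
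\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Integrability of the Pentagram Map on Every Level Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~Soloviev proved that on generic twisted and closed polygons the pentagram map is a linear motion on the Jacobian of a spectral curve. We remove the genericity assumption. Every level set of the integrals is the complement of explicit theta loci in a compactified Jacobian, whether the spectral curve is smooth, singular, reducible or non-reduced, and the map is the tensor product with one line bundle.

Where the corner coordinates are defined, all level sets have the generic dimension, with exactly one exception, which occurs for closed polygons with an even number of vertices. We also find the exact range of values of the integrals over which the map extends to an automorphism of a projective family. It follows that the pentagram map is not birationally conjugate to an automorphism of a projective variety, for twisted $n$-gons with $n\ge4$ and closed $n$-gons with $n\ge7$.
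\end{abstract}

\section*{Introduction}

The pentagram map $T$ replaces a polygon in the projective plane by the polygon cut out by its shortest diagonals. R.~Schwartz defined it in~\cite{s92} and found its integrals in~\cite{s08}. V.~Ovsienko, R.~Schwartz and S.~Tabachnikov proved its Liouville--Arnold integrability on the space $\cP_n$ of twisted $n$-gons~\cite{ost10} and on the space $\cC_n$ of closed ones~\cite{ost13}. The invariant tori were identified by F.~Soloviev. Throughout the paper the ground field is $\C$, and
$$
q=\lfloor n/2\rfloor,\qquad g=2(n-q-1).
$$

\begin{theorem}[\cite{sol}]\label{sol-th}
A Zariski open subset of $\cP_n$ is in bijection with a Zariski open set of pairs consisting of a marked spectral curve of genus $g$ and a point of its Jacobian. As long as these data stay generic, $T$ (for odd $n$) or $T^2$ (for even $n$) is a translation of the Jacobian. The same holds on $\cC_n$, with genus $g-3$.
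\end{theorem}

M.~Weinreich~\cite{wei} extended the twisted case, again as a birational statement, to algebraically closed fields of characteristic different from $2$. A.~Izosimov studied the spectral curves of inscribed polygons and of fixed points of $T$~\cite{iz16,iz22}. Here we treat all polygons at once. We then determine how far the picture of a family of tori of constant dimension, with $T$ acting regularly on it, extends over the special values of the integrals.

The integrals of~\cite{sol} form a map $\cI$ from $\cP_n$ to the space $B=\C^{2q+2}$ with coordinates $I_j,J_j$, $0\le j\le q$. A point $\beta\in B$ defines the polynomial
\begin{equation}\label{R}
R=1-k\sum_{j=0}^qJ_jz^{q-j}+k^2\sum_{j=0}^qI_jz^{n-q+j}-k^3z^n .
\end{equation}
(Our $k,z$ are the reciprocals of those in~\cite{sol}.) The substitution $k=u^n$, $z=v/u^2$ turns $R=0$ into a curve $\Gamma\subset\PP^1\times\PP^1$, invariant under a cyclic group $G$ of order $n$. The \emph{spectral curve} is $C=\Gamma/G$; we do not normalize it. Let $\Bcl\subset B$ be the affine subspace where $R$ has a triple point at $k=z=1$, and for $\beta\in\Bcl$ let $\widetilde\Gamma$ be the blow-up of $\Gamma$ at the $n$ points where $k=z=1$.

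The role of the Jacobian is played by the set $\Jb(\Gamma)$ of $G$-equivariant sheaves on $\Gamma$ with fixed numerical invariants (Definition~\ref{def-sheaf}). It is the compactified Jacobian of $C$ regarded as an orbifold, with no stability condition imposed. Put
$$
\Theta=\{F\in\Jb(\Gamma):\ H^0(F(-1,0))\ne0\},\qquad \tau F=F(-1,1).
$$
There are four main results. In all of them $n\ge4$ for twisted polygons and $n\ge5$ for closed ones.

\begin{thma}\label{A}
For every $\beta\in B$, the level set $\cI^{-1}(\beta)\subset\cP_n$ is in bijection with $\Jb(\Gamma)\setminus(\Theta\cup\tau\Theta)$. Closed polygons occur only over $\Bcl$, and they correspond to $\Jb(\widetilde\Gamma)\setminus(\Theta\cup\tau\Theta)$. Both bijections $P\mapsto F_P$ are compatible with algebraic families.
\end{thma}

Let $Z\subset B$ be the set where $R$ has a factor $1-\lambda kz^m$ with $\lambda\ne0$ and $3m\ne n$. If $n$ is not divisible by $3$, this is the set where $R$ is reducible.

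\begin{thma}\label{B}
For every twisted or closed polygon $P$, the iterates $T(P),\dots,T^t(P)$ exist if and only if none of $\tau F_P,\dots,\tau^tF_P$ lies in $\Theta$, and then
$$
F_{T^t(P)}=\tau^tF_P .
$$
If $\cI(P)\notin Z$, then $\tau^n$ is the translation by a point of the generalized Jacobian $\Pic^0(C)$. If $\cI(P)\in Z$, then only finitely many iterates exist.
\end{thma}

Thus every infinite orbit is a linear motion. Now let $B^\circ=\{I_qJ_q\ne0\}$. Its preimages $\cP_n^\circ$ and $\cC_n^\circ$ consist of the polygons in which any four consecutive vertices are in general position. These are the polygons whose corner coordinates~\cite{s08,ost10} are finite and non-zero.

\begin{thma}\label{Cth}
The map $\cI:\cP_n^\circ\to B^\circ$ is flat and surjective, so all its level sets have pure dimension $g$. The map $\cI:\cC_n^\circ\to\Bcl\cap B^\circ$ is surjective, and
\begin{itemize}
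\item for odd $n$, all its level sets are irreducible of dimension $n-4$;
\item for even $n$, its level sets have pure dimension $n-5$, with exactly one exception: the level $R=(1-k)(1-kz^q)^2$ has dimension $n-4$.
\end{itemize}
\end{thma}

\begin{remark}
The restriction to $B^\circ$ cannot be dropped in Theorem~\ref{Cth}: outside it there are level sets of dimension at least $4n/3-6$ (Remark~\ref{big}). Theorems~\ref{A} and~\ref{B} apply to the levels with $I_qJ_q=0$, but we do not compute their dimensions.
\end{remark}

The strongest form of algebraic integrability would be a complete family, over the whole base, on which $T$ has no singularities. Let $U$ be a non-empty Zariski open subset of $B$ in the twisted case, or of $\Bcl$ in the closed case. A \emph{regular model over $U$} is an irreducible variety $X$, projective over $U$, together with a birational map from the space of polygons to $X$ that is compatible with $\cI$ and conjugates $T$ to a biregular automorphism.

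\begin{thma}\label{D}
Let $n\ge4$ in the twisted case and $n\ge7$ in the closed case. A regular model over $U$ exists if and only if $U\cap Z=\emptyset$. If $R$ is irreducible for all $\beta\in U$, the model can be chosen smooth and containing all polygons over $U$ as an open subset.
\end{thma}

\begin{cor-nonum}
For odd $n\ge7$, the whole of $\cC_n^\circ$ is an open subset of a smooth variety, flat and projective over $\Bcl\cap B^\circ$, whose fibres are compactified Jacobians of integral curves and on which $T$ is a fibrewise translation. On the other hand, neither on $\cP_n$ with $n\ge4$ nor on $\cC_n$ with $n\ge7$ is $T$ birationally conjugate to an automorphism of a projective variety.
\end{cor-nonum}

The bound $n\ge7$ is sharp, because $T$ has finite order on $\cC_5$ and $\cC_6$~\cite{s92}.

Several of our tools come from earlier work. The description of matrices by sheaves off a theta divisor is Beauville's~\cite{b90,b00}. The matrix we use is a Kasteleyn operator in the sense of~\cite{gk,fm}. For non-zero edge weights, Treumann, Williams and Zaslow~\cite{twz} extend the cokernel of such an operator to a toric stack and show that cluster dynamics acts on it by tensor products. George and Inchiostro~\cite{gi} work with equivariant sheaves on a cover of $\PP^2$. Theorems~\ref{A} and~\ref{B} add the exact image, the exact domain of the iterates, vanishing weights and closed polygons. Axis-aligned polygons~\cite{s08} are the known example of the finite orbits in Theorem~\ref{B}. The obstruction in Theorem~\ref{D} is of the kind found by Holmes~\cite{hol} for N\'eron models. Favre and Kuznetsova~\cite{fk} proved that translations are always regularizable over a one-dimensional base, and expected this to fail in higher dimension, as it does here.

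\section{Polygons and the pentagram map}

\begin{definition}
A \emph{twisted $n$-gon} is a map $\phi:\Z\to\PP^2$, with no three consecutive values collinear, together with a matrix $M\in SL(3,\C)$ such that $\phi(j+n)=M\phi(j)$. It is \emph{closed} if $M=\mathrm{Id}$. The sets of projective equivalence classes are $\cP_n$ and $\cC_n$.
\end{definition}

We keep the matrix $M$, and not only its class in $PSL(3,\C)$, so that $I_j,J_j$ are single-valued. Lift the vertices to vectors with $V_{j+n}=MV_j$. Then
\begin{equation}\label{rec}
V_{j+3}=a_jV_{j+2}+b_jV_{j+1}+c_jV_j,\qquad \prod_{j=0}^{n-1}c_j=1,
\end{equation}
with $n$-periodic coefficients, and $\cP_n$ is the space of such recurrences modulo periodic rescalings of the $V_j$. If $3\nmid n$, the normalization $c_j=1$ gives the coordinates $a_j,b_j$ of~\cite{ost10,sol}. We use~(\ref{rec}) for all $n$.

Any four consecutive vertices are in general position exactly when all $a_j,b_j$ are non-zero. Hence $\cP_n^\circ$ is an algebraic torus of dimension $2n$. Fixing four consecutive vertices identifies $\cC_n^\circ$ with an open subset of $(\PP^2)^{n-4}$.

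The $i$-th vertex of $T(P)$ is the common point of the diagonals $(i-1,i+1)$ and $(i,i+2)$. It lifts to
\begin{equation}\label{pent}
V_i'=V_{i+2}-b_{i-1}V_i=c_{i-1}V_{i-1}+a_{i-1}V_{i+1}.
\end{equation}
Put $d_i=c_i+a_ib_{i-1}$. In the basis $V_i,V_{i+1},V_{i+2}$ the vectors $V'_i,V'_{i+1},V'_{i+2}$ are $(-b_{i-1},0,1)$, $(c_i,0,a_i)$, $(*,d_{i+1},*)$. Their determinant is $d_id_{i+1}$. Therefore \emph{$T(P)$ exists as a point of $\cP_n$ if and only if all $d_i$ are non-zero}. Note also that $d_i=0$ means that $\phi(i-1),\phi(i+1),\phi(i+3)$ are collinear.

\section{The spectral curve and its sheaves}

Let $S=\PP^1\times\PP^1$ have coordinates $u=u_1/u_0$, $v=v_1/v_0$, where $u_0,u_1$ are sections of $\cO(1,0)$ and $v_0,v_1$ are sections of $\cO(0,1)$. The group $G$ of $n$-th roots of unity acts by $(u,v)\mapsto(\zeta u,\zeta^2v)$. We view representations of $G$ as $\Z/n$-graded spaces, and linearize $\cO(i,j)$ by giving $u_0,v_0,u_1,v_1$ the degrees $0,0,1,2$. The four corners $\{0,\infty\}^2$ are fixed. For even $n$, the remaining points of the lines $u=0$ and $u=\infty$ have stabilizer $\{\pm1\}$. All other stabilizers are trivial. The functions $k=u^n$, $z=v/u^2$ are coordinates on $(\C^*)^2/G$.

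A monomial $u^iv^j$ is invariant when $i+2j=rn$, and then it equals $k^rz^j$. So the polynomials~(\ref{R}) are exactly the invariant polynomials of bidegree $(n,n)$ in which $1$ and $u^nv^n$ have coefficients $1$ and $-1$. The coefficients of $u^n$ and $v^n$ are $-J_q$ and $I_q$. Thus $\Gamma$ always misses $(0,0)$ and $(\infty,\infty)$, and it misses all four corners if and only if $\beta\in B^\circ$.

Stabilizers act trivially on the fibres of $\cO(-n,n)$, so this bundle descends to a line bundle $L$ on $S/G$.

\begin{lemma}\label{curve}
\begin{enumerate}
\item[(a)] The curve $C$ has arithmetic genus $g$.
\item[(b)] If $C$ is not integral, then for some $0\le m\le q$ and $\lambda\ne0$
\begin{equation}\label{factor}
R=(1-\lambda kz^m)\,Q,\qquad Q=1-kp(z)+\lambda^{-1}k^2z^{n-m},
\end{equation}
where $p$ is a linear combination of the powers $z^i$ with $n-q-m\le i\le q$. For each $m$ these products form a closed irreducible subset $Z_m\subset B$. It meets $B^\circ$ only if $m=0$ or $2m=n$.
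\item[(c)] The degree of $L$ on the component $\lambda kz^m=1$ is $n-3m$. We have $L|_C\in\Pic^0(C)$ if and only if $\beta\notin Z=\bigcup_{3m\ne n}Z_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $h^0(\cO_\Gamma)=1$, and $H^1(\cO_\Gamma)$ is dual to the span of the forms $u^{i-1}v^{j-1}R^{-1}du\wedge dv$ with $0<i,j<n$. Such a form is invariant when $n\mid i+2j$. This has one solution $i$ for each $j\ne n/2$.

(b) The curve $\Gamma$ contains none of the four boundary lines of $S$. So the components of $C$ correspond to the factors of $R$ in $\C[z^{\pm1}][k]$. Since $R$ is a cubic whose extreme coefficients are units, it is reducible only if it has a factor $1-\lambda kz^m=1-\lambda u^{n-2m}v^m$. The exponents $n-2m$ and $m$ are non-negative because $(0,0)\notin\Gamma$. If both are positive, the curve passes through $(0,\infty)$ and $(\infty,0)$. Comparing~(\ref{factor}) with~(\ref{R}) gives the range of $p$. The parametrization by $(\lambda,p)$ is finite, because $1/\lambda$ is a root of $R(k,1)$. Hence $Z_m$ is closed.

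(c) The degree of $\cO(-1,1)$ on a curve of bidegree $(i,j)$ is $i-j$. This gives the first claim and shows that $L|_C$ has total degree zero. At most one irreducible factor of $R$ is non-linear in $k$. Hence $L$ has degree zero on every component exactly when $\beta\notin Z$.
\end{proof}

\begin{definition}\label{def-sheaf}
A \emph{sheaf on $\Gamma$} is a $G$-equivariant coherent sheaf $F$ on $S$ of pure dimension one whose support, counted with generic lengths, is the divisor $\Gamma$. It is \emph{admissible} if $H^0(F|_{u=0})$ and $H^0(F|_{u=\infty})$ are regular representations of $G$. We denote by $\Jb(\Gamma)$ the set of isomorphism classes of admissible sheaves with $\chi(F)=n$.
\end{definition}

The group $\Pic^0(C)$ acts on $\Jb(\Gamma)$ by tensor products. The relation with the usual compactified Jacobian is given in Lemma~\ref{compare}.

\begin{lemma}\label{euler}
If $F$ is admissible, so is $F(i,j)$, and each of the $n$ graded parts $\chi_r(F(i,j))$ of its Euler characteristic equals $\chi(F)/n+i+j$.
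\end{lemma}

\begin{proof}
The sections $u_0,v_1$ have no zeros on $\Gamma\cap\{u=0\}$, and $u_1,v_0$ have none on $\Gamma\cap\{u=\infty\}$. So twisting only shifts the gradings of the two restrictions. Multiplications by $u_0$ and $u_1$ are injections $F(-1,0)\to F$ of degrees $0$ and $1$, and their cokernels are these restrictions. Hence $\chi_r(F)-1=\chi_r(F(-1,0))=\chi_{r+1}(F)-1$, and $\chi_r$ does not depend on $r$. Finally, $\chi(F(i,j))=\chi(F)+n(i+j)$.
\end{proof}

In particular, $\tau$ is a bijection of $\Jb(\Gamma)$. A sheaf $F\in\Jb(\Gamma)$ lies outside $\Theta\cup\tau\Theta$ if and only if $F(-1,0)$ and $F(0,-1)$ are \emph{acyclic}, that is, have no cohomology at all.

\section{The spectral transform and its inverse}

In this section we prove Theorems~\ref{A} and~\ref{B} for twisted polygons.

\subsection{From a polygon to a sheaf.}

Take symbols $e_j,f_j$, $j\in\Z/n$, of degree $-j$. Given the recurrence~(\ref{rec}), define $F=F_P$ by
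\begin{equation}\label{res}
0\to\bigoplus_j\cO(-1,-1)f_j\xrightarrow{\ K\ }\bigoplus_j\cO e_j\to F\to0,
\end{equation}
\begin{equation}\label{K}
Kf_j=c_ju_0v_0\,e_j+b_ju_1v_0\,e_{j+1}+a_ju_0v_1\,e_{j+2}-u_1v_1\,e_{j+3}.
\end{equation}
Rescaling the $V_j$ amounts to rescaling the $e_j,f_j$ and does not change $F$. The polynomial $\det K$ is invariant. Its constant term is $\prod c_j=1$, and its coefficient at $u^nv^n$ is $(-1)^n(-1)^{3(n-1)}=-1$. So $K$ is injective and $\det K$ has the form~(\ref{R}). Its coefficients define $\cI(P)$. In particular, $I_q=\prod a_j$ and $J_q=(-1)^n\prod b_j$.

The sheaf $F$ is pure, because it has a locally free resolution of length one. All bundles $\cO(-1,j)$ and $\cO(i,-1)$ are acyclic. Hence $F(-1,0)$ and $F(0,-1)$ are acyclic, and the $e_j$ form a basis of $H^0(F)$. This space maps isomorphically to $H^0(F|_{u=0})$ and to $H^0(F|_{u=\infty})$. Thus $F\in\Jb(\Gamma)\setminus(\Theta\cup\tau\Theta)$.

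Let $\cF$ be the module of invariant sections of $F$ over $(\C^*)^2$. As a $\C[z^{\pm1}]$-module it has the generators $\psi_j=u^je_j$, $j\in\Z$, and the relations
\begin{equation}\label{psi}
\psi_{j+3}=a_j\psi_{j+2}+z^{-1}(b_j\psi_{j+1}+c_j\psi_j).
\end{equation}
So it is free of rank $3$. Since $k\psi_j=\psi_{j+n}$, the function $k$ acts by the monodromy matrix $M(z)$ of~(\ref{psi}). The polynomials $\det K$ and $\det(1-kM(z)^{-1})$ generate the same Fitting ideal and equal $1$ at $k=0$, so they coincide. When $c_j=1$, the matrix $M(1/z)^{-1}$ is conjugate to the product of the Lax matrices of~\cite{sol}. Hence $I_j,J_j$ are the integrals used there.

At $z=1$, equation~(\ref{psi}) becomes~(\ref{rec}). Therefore
\begin{equation}\label{recover}
V_j=u^je_j\in\cF/(z-1)\cF\cong\C^3,\qquad M=\text{multiplication by }k.
\end{equation}
The sheaf determines each homogeneous section $e_j$ up to a scalar. So it determines the polygon, and the map $P\mapsto F_P$ is injective.

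\subsection{From a sheaf to a polygon.}

Let $F\in\Jb(\Gamma)$, with $F(-1,0)$ and $F(0,-1)$ acyclic. The inclusions $F(-1,-1)\subset F(-1,0)\subset F$ have cokernels of finite length, so $H^0(F(-1,-1))=H^1(F)=0$. The diagonal of $\PP^1\times\PP^1$ is resolved by $\cO(-1)\boxtimes\cO(-1)\to\cO$. The product of two such resolutions gives the Beilinson spectral sequence on $S$:
$$
E_1^{-r,s}=\bigoplus_{i+j=r,\ \ i,j\in\{0,1\}}H^s(F(-i,-j))\otimes\cO(-i,-j)\ \Longrightarrow\ F .
$$
Only $E_1^{0,0}$ and $E_1^{-2,1}$ are non-zero. Hence the evaluation map $H^0(F)\otimes\cO\to F$ is onto, with kernel $\cO(-1,-1)^{\oplus n}$. This map is equivariant, so its kernel is $W\otimes\cO(-1,-1)$ for a graded space $W$. Write the inclusion of the kernel as
$$
K=\sum_{i,j\in\{0,1\}}K_{ij}u_iv_j ,
$$
where $K_{ij}:W\to H^0(F)$ lowers the degree by $i+2j$. Since $\det K$ is proportional to $R$, the map $K_{11}$ is invertible.

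The representation $H^0(F)\cong H^0(F|_{u=0})$ is regular. Choose a basis $e_j$ of it with $\deg e_j=-j$, and define $f_j\in W$ by $K_{11}f_j=-e_{j+3}$. Then $K$ has the form~(\ref{K}). The coefficients of $u^nv^n$ show that $\det K=R$, and the constant terms give $\prod c_j=1$. So $F=F_P$ for a polygon $P$ with $\cI(P)=\beta$.

All cohomology groups used here have constant dimension. By cohomology and base change, both constructions apply to flat families over any base scheme, locally on the base. This proves Theorem~\ref{A} for twisted polygons.

\subsection{Time evolution.}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $F=F_P$. By~(\ref{res}), the sections $v_0e_j,v_1e_j$ form a basis of $H^0(F(0,1))$. The Koszul sequence of $u_0,u_1$ identifies $H^0(F(i-1,1))$ with the space of pairs $x,y\in H^0(F(i,1))$ such that $u_0x=u_1y$. For $i=0$, the relation $Kf_{j-1}=0$ therefore gives a section $e_j'\in H^0(\tau F)$ of degree $-j$ with
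\begin{equation}\label{eprime}
u_0e_j'=v_1e_{j+2}-b_{j-1}v_0e_j,\qquad u_1e_j'=c_{j-1}v_0e_{j-1}+a_{j-1}v_1e_{j+1}.
\end{equation}
The sheaf $\tau F$ contains the acyclic sheaf $F(-1,0)$ with colength $n$, so the $e'_j$ form a basis of $H^0(\tau F)$.

Now take $i=-1$. We see that $H^0(F(-2,1))=0$ if and only if $u_0e_j'$ and $u_1e'_{j+1}$ are independent for each $j$. By~(\ref{eprime}), their determinant in the basis $v_0e_j,v_1e_{j+2}$ is $-d_j$. Thus $T(P)$ exists if and only if $\tau F\notin\Theta$.

In that case $\tau F\notin\Theta\cup\tau\Theta$, so $\tau F$ is the sheaf of a polygon. Identify $\tau F$ with $F$ over $(\C^*)^2$ by setting $u_0=v_0=1$. By~(\ref{recover}) and~(\ref{eprime}), this polygon has monodromy $M$ and vertices $u^je_j'=V_{j+2}-b_{j-1}V_j$. By~(\ref{pent}) it is $T(P)$. The first assertion follows by induction on $t$.

We have $\tau^nF=F\otimes L$, so the second assertion is Lemma~\ref{curve}(c). Finally, let $\beta\in Z$. Then $\cO(-1,1)$ has positive degree on some irreducible component of $\Gamma$. If $F'\subset F$ is the largest subsheaf supported on that component, then $\chi(F'(-t-1,t))\to+\infty$ as $t\to+\infty$. Hence $\tau^tF\in\Theta$ for large $t$.
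\end{proof}

\section{Closed polygons}

The polynomial $R$ vanishes to order $3$ at $k=z=1$ exactly when five independent linear relations hold~\cite{ost10,sol}:
$$
\sum I_j=\sum J_j=3,\qquad \sum jI_j=\sum jJ_j=3q-n,\qquad \sum j^2I_j=\sum j^2J_j .
$$
So $\dim\Bcl=2q-3$. For $\beta\in\Bcl$ we have
\begin{equation}\label{cube}
R(k,1)=(1-k)^3 .
\end{equation}
Let $\widetilde S$ be the blow-up of $S$ at the free $G$-orbit $k=z=1$, and let $\widetilde\Gamma$ be the strict transform of $\Gamma$. By~(\ref{cube}), near the exceptional curves $\widetilde\Gamma$ lies in the chart with coordinates $z$ and $\xi=(k-1)/(z-1)$. Passing from the basis $1,k-1,(k-1)^2$ over $\C[z^{\pm1}]$ to $1,\xi,\xi^2$ enlarges $\cO_C$ by a module of length $3$. Hence $\widetilde\Gamma/G$ has arithmetic genus $g-3$. Definition~\ref{def-sheaf} and Lemma~\ref{euler} apply on $\widetilde S$, with $\cO(i,j)$ pulled back from $S$.

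\begin{prop}
A polygon $P$ is closed if and only if $\cI(P)\in\Bcl$ and $F_P$ is the direct image of a sheaf on $\widetilde\Gamma$. That sheaf is unique.
\end{prop}

\begin{proof}
If $M(1)=\mathrm{Id}$, the matrix $\Xi(z)=(M(z)-1)/(z-1)$ is regular at $z=1$, and
$$
\det(k-M(z))=(z-1)^3\det(\xi-\Xi(z)).
$$
So $\cI(P)\in\Bcl$, and letting $\xi$ act by $\Xi$ is the only way to lift $F_P$ to $\widetilde\Gamma$. Conversely, if $\xi$ acts on $\cF$, then $k-1$ annihilates $\cF/(z-1)\cF$, and $P$ is closed by~(\ref{recover}).
\end{proof}

This argument also works in families. The map $\widetilde\Gamma\to\Gamma$ is finite, so it preserves cohomology, and Theorem~\ref{A} is proved.

From now on we treat the two cases together. In the twisted case put $\eps=0$, $\cB=B$, $\Sigma=S$. In the closed case put $\eps=1$, $\cB=\Bcl$, $\Sigma=\widetilde S$, and \emph{write $\Gamma$ and $C$ for $\widetilde\Gamma$ and $\widetilde\Gamma/G$}. Then $C$ has arithmetic genus $g-3\eps$.

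\section{Dimensions of the level sets}

In this section we prove Theorem~\ref{Cth}, so $\beta\in\cB\cap B^\circ$. By Lemma~\ref{curve}(b), one of the following holds:
\begin{enumerate}
\item[(i)] $C$ is integral;
\item[(ii)] $n$ is odd and $R=(1-\lambda u^n)(1+\lambda^{-1}v^n)$;
\item[(iii)] $n$ is even and $R=(1-\lambda v^q)Q$, with $Q$ irreducible in $\C[z^{\pm1}][k]$;
\item[(iv)] $n$ is even and $R=(1-\lambda_0u^n)(1-\lambda_1v^q)(1-\lambda_2v^q)$, with $\lambda_0\lambda_1\lambda_2=1$.
\end{enumerate}
In the closed case, (\ref{cube}) excludes (ii) and forces all the $\lambda$'s to equal $1$. So (iv) is then the exceptional level of Theorem~\ref{Cth}.

\subsection{An upper bound.}

The surface $\Sigma/G$ is smooth away from the corners, so $C$ has planar singularities. Let $F_0$ be the invariant part of the direct image of $F$ on $C$.

\begin{lemma}\label{compare}
Let $\Gamma$ be reduced. For odd $n$, the map $F\mapsto F_0$ identifies $\Jb(\Gamma)$ with the set of torsion-free sheaves of rank one on $C$ with $\chi=1$. For even $n$, a point of $\Jb(\Gamma)$ is such a sheaf together with two quotients of length one, supported over $u=0$ and $u=\infty$ respectively.
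\end{lemma}

\begin{proof}
Where $G$ acts freely, $F$ is the pull-back of $F_0$. This settles the odd case. For even $n$, split the completed stalk of $F$ at a point of $u=0$ into eigenspaces $F^+\oplus F^-$ of $-1\in G$. Here $F^+$ is the completed stalk of $F_0$. To give $F^-$ is the same as to give a submodule $uF^-$ between $u^2F^+$ and $F^+$. The restriction $F|_{u=0}$ is induced from $F^+/uF^-\oplus F^-/uF^+$, summed over the points of $C$ above $u=0$. This sum has length $2$. So the induced representation is regular exactly when the first summand has total length one. The line $u=\infty$ is treated in the same way.
\end{proof}

In particular, if $C$ is smooth and irreducible, and $\Gamma$ is transversal to these two lines, then $\Jb(\Gamma)$ consists of one ($n$ odd) or four ($n$ even) copies of the Jacobian of $C$. The four copies correspond to the markings in Theorem~\ref{sol-th}.

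Dimensions of sets of sheaves are understood in the sense of algebraic stacks: the number of parameters minus the dimension of the automorphism group. The next lemma is standard, cf.~\cite{aik,rego}.

\begin{lemma}\label{planar}
On a reduced projective curve $Y$ with planar singularities, the torsion-free sheaves of rank one form a stack of dimension at most $-\chi(\cO_Y)$.
\end{lemma}

\begin{proof}
The subschemes of length $d$ supported at a given point of a smooth surface form a variety of dimension $d-1$~\cite{bri}. Hence $\dim\mathrm{Hilb}^d(Y)\le d$. Take a bounded family of sheaves $E$ with fixed $\chi(E)$ and a sufficiently ample line bundle $N$. Put $d=\chi(N)-\chi(E)$. By duality $\Hom(E,N)$ has dimension $d+\chi(\cO_Y)$, and its general element is injective. An injection $E\to N$ is a point of $\mathrm{Hilb}^d(Y)$. So the family has dimension at most $d-(d+\chi(\cO_Y))$.
\end{proof}

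\begin{prop}\label{upper}
The level set over $\beta$ has dimension at most $g-3\eps$ if $\Gamma$ is reduced, and at most $g-2\eps$ otherwise.
\end{prop}

\begin{proof}
An automorphism of $F_P$ rescales the $e_j$ and preserves the coefficients $b_j\ne0$, so it is a scalar. Thus the level set has dimension at most $\dim\Jb(\Gamma)+1$. The non-reduced case now follows from Lemma~\ref{double} in the Appendix. For reduced $\Gamma$ we must show that $\dim\Jb(\Gamma)\le-\chi(\cO_C)$. For odd $n$ this is Lemma~\ref{planar}.

Let $n$ be even, and let $x\in C$ lie over $u=0$. Take local coordinates $w=u^2$ and $y$ on $\Sigma/G$, centred at $x$. The completed stalk of $F_0$ is free of rank at most $2$ over $\C[[w]]$. It has a unique quotient of length one, unless the rank is $2$ and $yF_0\subset wF_0$. In the latter case the quotients form a projective line. But then $x$ is a double point, and $F_0$ comes from the blow-up of $C$ at $x$. This blow-up is a reduced curve with planar singularities whose $\chi(\cO)$ is larger by one. So by Lemma~\ref{planar} the extra parameter in the quotient is offset by the loss of a parameter in $F_0$. The same applies over $u=\infty$, and to both lines simultaneously.
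\end{proof}

\subsection{Existence of polygons on each level.}

\begin{prop}\label{exist}
Every level set over $\cB\cap B^\circ$ is non-empty. For closed polygons, the level {\rm(iv)} has dimension at least $n-4$.
\end{prop}

\begin{proof}
We start with (iv). Consider polygons with all $d_j=0$, whose vertices lie alternately on two lines. Then $Kf_j=a_jh_j-uh_{j+1}$ with $h_j=ve_{j+2}-b_{j-1}e_j$, and so
$$
\det K=\Big(\prod_{j=0}^{n-1}a_j-u^n\Big)\Big(\prod_{j=0}^{q-1}b_{2j}-v^q\Big)\Big(\prod_{j=0}^{q-1}b_{2j+1}-v^q\Big).
$$
This realizes every polynomial (iv). Closed polygons of this kind depend on $n-4$ parameters, since the stabilizer of two lines in $PGL(3,\C)$ has dimension $4$.

In the other cases we construct a sheaf outside $\Theta\cup\tau\Theta$ in three steps.

1. For odd $n$ put $F=\cO_\Gamma$. It is admissible because $G$ acts freely on $\Gamma$. For even $n$ let $F\subset\cO_\Gamma$ be the ideal of one $G$-orbit on $u=0$ and one on $u=\infty$. The restriction of $\cO_\Gamma$ to either line contains each even character twice. Passing to the ideal replaces one copy of the even characters by the odd ones. So $F$ is admissible.

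2. In cases (ii) and (iii), $\Gamma$ is the union of a $G$-orbit of lines $\ell=\{v=\mathrm{const}\}$ and a curve $\Gamma'$ with integral quotient $C'$. We have $\ell\cdot\Gamma'=n-4\eps>0$: in the closed case $n\ge6$, and $\ell$ passes through two blown-up points, which are double points of $Q=0$. Let $F^\ell$ be the largest subsheaf of $F$ supported on $\ell$, and let $F_\ell$ be $F|_\ell$ modulo torsion. Both are line bundles on $\ell$. At a point where $\ell$ and $\Gamma'$ meet with multiplicity $\mu$, the inclusion $F^\ell\subset F_\ell$ has colength $\mu$ if $F$ is locally $\cO_\Gamma$, and $\mu-1$ if $F$ is locally the maximal ideal. In the second case $\mu$ is even, by the symmetry $u\mapsto-u$. Hence $\deg F^\ell<\deg F_\ell$. After twisting $F$ by some $\cO(i,0)$ we may assume
\begin{equation}\label{degs}
\deg F^\ell=-1,\qquad\deg F_\ell\ge0 .
\end{equation}
In case (i) we skip this step and put $\Gamma'=\Gamma$, $C'=C$.

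3. Let $N$ be either $F(-1,0)$ or $F(0,-1)$, and let $D$ be a large multiple of a general point of $C'$. By~(\ref{degs}) we have $H^1(N_\ell)=0$. The kernel of $N\to\bigoplus_\ell N_\ell$ is supported on $\Gamma'$, where $D$ is ample. So $H^1(N(D))=0$. By Lemma~\ref{euler}, the $2n$ graded parts of the two spaces $H^0(N(D))$ have the same dimension $h$. By~(\ref{degs}) we also have $H^0(N^\ell)=0$, so no non-zero section vanishes identically on $\Gamma'$. Thus vanishing over a general point of $C'$ lowers each of these $2n$ dimensions by one. For general $x_1,\dots,x_h\in C'$, the sheaf $F(D-x_1-\dots-x_h)$ has $\chi=n$ and lies outside $\Theta\cup\tau\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cth}]
Every component of a level set has dimension at least $(2n-8\eps)-\dim\cB=g-3\eps$. The curve $\Gamma$ is non-reduced only in case (iv) with $\lambda_1=\lambda_2$. So Propositions~\ref{upper} and~\ref{exist} give surjectivity and all the dimensions. A morphism of smooth varieties whose fibres have the expected dimension is flat.

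For closed polygons with odd $n$, the curve $C$ is always integral. The compactified Jacobian of an integral curve with planar singularities is irreducible~\cite{aik,rego}. By Theorem~\ref{A} and Lemma~\ref{compare}, the level set is an open subset of it.
\end{proof}

\begin{remark}\label{big}
Let $n=3m$ with $m\ge2$. The closed polygons with $\phi(0)=\phi(3)=\phi(6)=\cdots$ form a family of dimension at least $4m-6$. For them $a_j=b_j=0$ when $3\mid j$, so $K$ is block triangular. After multiplying $e_j,f_j$ by $u$ for $j\equiv2\pmod 3$, both diagonal blocks depend only on $uv$. By~(\ref{cube}), all these polygons have $R=(1-kz^m)^3$. The number $4m-6$ always exceeds $g-3$, and it exceeds $g$ for $m\ge6$.
\end{remark}

\section{Regular models}

In this section we prove Theorem~\ref{D}; in the closed case $n\ge7$.

\subsection{Construction of a model.}

We use the following fact~\cite{sim,nir}. Let a finite group act on a smooth projective surface with an invariant polarization. The equivariant sheaves with a given Hilbert polynomial that are semistable with respect to invariant subsheaves have a projective moduli space $\cM$, which is a GIT quotient. Non-isomorphic stable sheaves give distinct points, and $\cM$ is smooth at a stable sheaf $F$ with $\Ext^2(F,F)^G=0$.

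For one-dimensional sheaves, the support divisor gives a morphism from $\cM$ to the space of invariant curves. Let $\cM_U$ be the part of $\cM$ over $U$ that parametrizes admissible sheaves with $\chi=n$. Admissibility is an open and closed condition, so $\cM_U$ is projective over $U$.

\begin{prop}\label{model}
If $U\cap Z=\emptyset$, there is a regular model over $U$. If all curves $C$ over $U$ are integral, there is a smooth one that contains all polygons over $U$ as an open subset.
\end{prop}

\begin{proof}
For the first claim we work on $S$, also in the closed case, and polarize by $\cO(n,n)$. By Lemma~\ref{curve}(c), the bundle $\cO(-1,1)$ has degree zero on every component of every curve over $U$. So $\tau$ preserves the Hilbert polynomials of all subsheaves, and induces an automorphism of $\cM_U$. When $C$ is integral, every sheaf on $\Gamma$ is stable, since a non-zero invariant subsheaf has full support. By Lemma~\ref{generic} and Theorem~\ref{Cth} this applies to a general polygon. Hence $P\mapsto F_P$ is generically injective, and so it is birational onto the closure $X$ of its image. By Theorem~\ref{B}, $\tau$ preserves $X$ and extends $T$.

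For the second claim we work on $\Sigma$. Now all sheaves are stable. The space $\Ext^2(F,F)^G$ is dual to $\Hom(F,F\otimes\omega_\Sigma)^G$. A non-zero equivariant map $F\to F\otimes\omega_\Sigma$ would be injective. This is impossible, because $\deg\omega_\Sigma|_\Gamma=-4n+3n\eps<0$. So $\cM$ is smooth along $\cM_U$.

In the closed case $U$ is open in the space of invariant curves on $\widetilde S$, since a triple point forces the normalization~(\ref{cube}). In the twisted case $U$ is open in the hypersurface where the ratio of the coefficients of $u^nv^n$ and $1$ is $-1$. The action $(u,v)\mapsto(su,s^2v)$ of $\C^*$ on $\cM$ multiplies this ratio by $s^{\pm3n}$, so the ratio has no critical points there. In both cases $\cM_U$ is smooth. By Theorem~\ref{A}, the polygons over $U$ form an irreducible open subset of $\cM_U$. Its closure is the required model.
\end{proof}

\subsection{The obstruction.}

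Let $\cY\to U$ be the family of the curves $C$. For a holomorphic arc $\gamma$ in $U$, let $\cY_\gamma$ be the surface obtained by restricting the family to $\gamma$.

\begin{definition}\label{def-split}
A point $\beta_0\in\cB$ is \emph{obstructed} if
\begin{itemize}
\item its curve is reduced and has exactly two components $A,A'$, with $\deg L|_A\ne0$;
\item there are an arc $\gamma$ through $\beta_0$ whose general curve is integral, and a point $x\in A\cap A'$, such that no local irreducible component of $\cY_\gamma$ at $x$ contains both a branch of $A$ and a branch of $A'$.
\end{itemize}
\end{definition}

\begin{prop}\label{obstruction}
If $U$ contains an obstructed point, there is no regular model over $U$.
\end{prop}

A regular model will give a bounded integral flow from $A$ to $A'$ on the dual graph of a degenerate curve. Part of this flow has to pass over $x$, and the choice of $\gamma$ will prevent that.

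\begin{proof}
Exchanging $A$ and $A'$ if necessary, assume $d=\deg L|_A>0$. Suppose that $X\subset\PP^r\times U$ is a regular model, and let $\delta$ be the degree of its generic fibre.

\emph{Step 1: the dual graph.} The general curve $C$ is smooth by Lemma~\ref{generic}. The stack of stable maps to $\Sigma/G$ is proper~\cite{fp}. So there are a smooth variety $U'$, a proper surjective generically finite map $U'\to U$, a family of nodal curves $\cY'\to U'$, and a proper birational morphism $\cY'\to\cY\times_UU'$. After a ramified change of parameter, which preserves Definition~\ref{def-split}, the arc $\gamma$ lifts to an arc through a point $\beta'\in U'$. Let $\Lambda$ be the dual graph of $\cY'_{\beta'}$.

One component of $\cY'_{\beta'}$ maps birationally onto $A$ and one onto $A'$; we denote them by the same letters. All the others are contracted. Near $\beta'$ the family $\cY\times_UU'$ is flat over a smooth base, with reduced fibres and smooth general fibre, so it is normal. By Zariski's main theorem the preimage of $x$ is connected. Hence
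\begin{equation}\label{overx}
\text{some path from $A$ to $A'$ in $\Lambda$ has all its edges and inner vertices over $x$.}
\end{equation}

At the node corresponding to an edge $e$, the family $\cY'$ has a local equation $y_1y_2=f_e$, where $f_e\ne0$ is a germ of a function on $U'$. Call $e$ \emph{long} if $f_e$ vanishes identically on $\gamma$, and \emph{short} otherwise. The irreducible components of the surface $\cY'_\gamma$ correspond to the connected components of the graph with the long edges removed. Only one of them dominates $\cY_\gamma$, because the general curve over $\gamma$ is integral. Hence
\begin{equation}\label{short}
\text{some path from $A$ to $A'$ in $\Lambda$ consists of short edges.}
\end{equation}

For a large integer $N$, choose a formal arc $\gamma_N:\operatorname{Spec}\C[[s]]\to U'$ that agrees with $\gamma$ modulo $s^N$ and is Zariski dense. It exists because \'etale coordinates of $\gamma$ can be perturbed to algebraically independent series. Let $l_e<\infty$ be the order of $f_e$ along $\gamma_N$. For short edges $l_e$ does not depend on $N$. For long edges $l_e\ge N$.

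\emph{Step 2: an invariant valuation.} Pull everything back by $\gamma_N$. Pass to a finite extension $\Bbbk$ of $\C((s))$, with valuation ring $\mathfrak o$, over which the smooth curve $C_\Bbbk$ has a point and $\Jb$ splits into copies of the Jacobian $J$ of $C_\Bbbk$. By Theorems~\ref{A} and~\ref{B}, each component of $X_\Bbbk$ is birational to $J$, and $T^n$ acts on it as the translation by $L$.

Take the closure of one component in $X_{\mathfrak o}$ and normalize it. The result is flat and projective over $\mathfrak o$, of degree at most $\delta$. So its special fibre has at most $\delta$ components, and $T^n$ permutes them. For some $1\le h\le\delta$, the automorphism $\sigma=T^{nh}$ preserves the local ring $\mathfrak o'$ of one of these components. This is a discrete valuation ring that dominates $\mathfrak o$ and has fraction field $\Bbbk(J)$. Let $\rho>0$ be the valuation of $s$ in $\mathfrak o'$.

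\emph{Step 3: a potential on the graph.} Let $\cY''$ be the minimal resolution of $\cY'_{\mathfrak o'}$. The dual graph of its special fibre is $\Lambda$ with each edge $e$ divided into $\rho l_e$ unit edges. The automorphism $\sigma$ of $\mathfrak o'$ acts on $\cY''$. It preserves every component of the special fibre, because the components, nodes and branches of $\cY'_{\beta'}$ are defined over $\C$.

The generic point of $J$ is a line bundle $\eta$ on the generic fibre of $\cY''$, and there $\sigma^*\eta\cong\eta\otimes L^h$. Extend $\eta$ to the regular scheme $\cY''$. Then
$$
L^h\otimes\eta\otimes\sigma^*\eta^{-1}\cong\cO\Big(-\sum_w\varphi(w)\,w\Big),
$$
where $w$ runs over the components of the special fibre and $\varphi(w)\in\Z$. The bundles $\eta$ and $\sigma^*\eta$ have the same degree on each component. Taking degrees gives
\begin{equation}\label{laplace}
\sum_{w'}\big(\varphi(w)-\varphi(w')\big)=
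\begin{cases}hd,&w=A,\\-hd,&w=A',\\0,&\text{otherwise,}\end{cases}
\end{equation}
where the sum is over the unit edges $ww'$ at $w$. So $\varphi$ is linear, with integer slope, on each edge of $\Lambda$. By the maximum principle $\varphi(A')\le\varphi\le\varphi(A)$, and $\varphi(A')<\varphi(A)$. Summing~(\ref{laplace}) over a set $\{\varphi\ge\mathrm{const}\}$ shows that no slope exceeds $hd\le\delta d$ in absolute value.

\emph{Step 4: the contradiction.} By~(\ref{short}),
$$
\varphi(A)-\varphi(A')\le\rho\,\delta d\sum_{e\text{ short}}l_e .
$$
A long edge with non-zero slope would give $\varphi(A)-\varphi(A')\ge\rho N$. So for large $N$ all long edges have slope zero.

The function $\varphi$ decreases strictly along the first edge of the path~(\ref{overx}). Otherwise, by~(\ref{laplace}), the maximum value would propagate along the path to $A'$. A contracted vertex that is entered by a decreasing edge can also be left by one. Continuing in this way, we get a strictly decreasing path, which can only end at $A'$. Its edges and inner vertices lie over $x$, and all its edges are short.

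The surface $\cY'_\gamma$ is locally irreducible at short nodes. So the curves of this path still form a chain in its normalization, on the component that dominates $\cY_\gamma$. The nodes and inner curves of the chain map to a single point of the normalization of $\cY_\gamma$, lying over $x$. The corresponding local component of $\cY_\gamma$ contains a branch of $A$ and a branch of $A'$. This contradicts Definition~\ref{def-split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D} and the Corollary]
By Lemma~\ref{dense}, an open set that meets $Z$ contains an obstructed point. So Theorem~\ref{D} follows from Propositions~\ref{model} and~\ref{obstruction}.

For closed polygons with odd $n$, all curves over $U=\Bcl\cap B^\circ$ are integral. The fibres of the smooth variety $\cM_U$ are their compactified Jacobians, which are irreducible of dimension $n-4$. Hence $\cM_U$ is flat over $U$. The group $G$ acts freely on $\Gamma$, so $\cO(-1,1)$ itself descends to a point of $\Pic^0(C)$. This is the first part of the Corollary.

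If $T$ were birationally conjugate to an automorphism of a projective variety $Y$, the closure of the graph of $\cI$ in $Y\times\cB$ would be a regular model over $\cB$. But $\cB$ meets $Z$, by Lemma~\ref{dense}.
\end{proof}

\section{Appendix}

Here we prove the three lemmas that were postponed.

\begin{lemma}\label{double}
If $n$ is even and $R=(1-\lambda_0u^n)(1-\lambda_1v^q)^2$, then $\dim\Jb(\Gamma)\le n-3-2\eps$.
\end{lemma}

\begin{proof}
Extensions of $E''$ by $E'$, with $E'$ and $E''$ fixed, contribute
$$
\dim\Ext^1(E'',E')-\dim\Hom(E'',E')
$$
to the dimension of a stack of sheaves. All $\Ext$ and $\Hom$ groups below are equivariant.

Let $E\subset F$ be the largest subsheaf supported on the lines $\lambda_1v^q=1$. The quotient $F/E$ is induced from a line bundle on one line $u=\mathrm{const}$. Such sheaves form a stack of dimension $-1$. That line meets $q-\eps$ of the double lines. So $\Hom(F/E,E)=0$ and $\dim\Ext^1(F/E,E)=2(q-\eps)$. It remains to show that the sheaves $E$ form a stack of dimension at most $-2$.

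The sheaf $E$ is induced from a $\{\pm1\}$-equivariant sheaf on one double line $2\ell$, which we also call $E$. If the ideal of $\ell$ annihilates $E$, then $E$ is a sum of two equivariant line bundles on $\ell\cong\PP^1$. There are countably many of these, and each has an automorphism group of dimension at least $2$.

Otherwise, let $E'\subset E$ be the subsheaf annihilated by that ideal, and put $E''=E/E'$. Both are line bundles on $\ell$, and together they contribute $-2$. Let $N$ be the normal bundle of $\ell$, and put $D=E'\otimes(E'')^{-1}$. Multiplication by the ideal gives a non-zero section of $D\otimes N$, so $H^1(D\otimes N)=0$. The local-to-global spectral sequence then gives
$$
\dim\Ext^1(E'',E')-\dim\Hom(E'',E')=\chi^+(D\otimes N)-\chi^+(D),
$$
where $\chi^+$ is the invariant part of $\chi$. In the twisted case $N$ is equivariantly trivial. In the closed case it is the ideal of one free orbit of $\{\pm1\}$. So this difference equals $-\eps\le0$.
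\end{proof}

In the remaining two lemmas $n\ge4$ in the twisted case and $n\ge7$ in the closed case.

\begin{lemma}\label{generic}
For general $\beta\in\cB$ we have $\beta\in B^\circ$, the curve $\Gamma$ is smooth and transversal to the boundary lines, and $C$ is irreducible.
\end{lemma}

\begin{proof}
We stay in $\cB$ if we add to $R$ multiples of $k(1-z)^{3\eps}z^i$ and $k^2(1-z)^{3\eps}z^{n-q+i}$ with $0\le i\le q-3\eps$. So in general $I_qJ_q\ne0$, and for even $n$ also $J_0^2\ne4I_q$ and $I_0^2\ne4J_q$. These conditions say that $R$ has simple roots on the four boundary lines.

Away from the boundary, the curves $R+sk(1-z)^{3\eps}=0$ are level curves of the function $R/(k(1-z)^{3\eps})$. It is regular on the torus in the twisted case, and on the chart $(z,\xi)$ in the closed case. So these curves are smooth for general $s$. In the twisted case $\Gamma$ is connected, hence irreducible. In the closed case the only possible linear factors are the finitely many $1-kz^m$, and each occurs for at most one $s$.
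\end{proof}

\begin{lemma}\label{dense}
The set $\cB\cap Z$ is non-empty, and obstructed points are Zariski dense in it.
\end{lemma}

\begin{proof}
Consider $\cB\cap Z_m$ with $3m\ne n$. The polynomial $p$ in~(\ref{factor}) has $r=m+2q-n+1$ coefficients. In the twisted case $\lambda$ and $p$ are arbitrary. In the closed case $\lambda=1$ and $Q$ must be singular at $k=z=1$, which means $p(1)=2$ and $p'(1)=n-m$. So $\cB\cap Z_m$ is irreducible or empty. For $m=q$ we have $3m\ne n$ and $r\ge2+\eps$, so $\cB\cap Z$ is non-empty.

If $r=1$, then $Q$ is a polynomial in $kz^q$. If $r=2$ and $\eps=1$, then $Q=(1-kz^{q-1})(1-kz^q)$. In both cases $\cB\cap Z_m\subset Z_q$, so we may discard this $m$. If $r=0$, then $n$ is odd, $m=0$, $\eps=0$, and $Q=1+\lambda^{-1}k^2z^n$ is irreducible. In all other cases $r\ge2+\eps$, and so $m>0$. Then the coefficient of $z^q$ in $p$ is not fixed by the constraints. Moreover, the general $Q$ is irreducible: for fixed $\lambda$ the reducible ones depend on at most $1-\eps$ parameters, while $p$ depends on $r-2\eps$.

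Take a general point of $\cB\cap Z_m$. It satisfies the first condition of Definition~\ref{def-split}, with $A=\{\lambda kz^m=1\}$ and $A'=\{Q=0\}$. We now find $\gamma$ and $x$.

\emph{Case $0<2m<n$.} Let $\gamma$ be the arc $R_s=R+sk(1-z)^{3\eps}$. If its general curve were not integral, the arc would lie in $Z_m$, since $R$ has only one linear factor. But $J_q=0$ on $Z_m$, whereas $J_q=-s$ on $\gamma$.

Let $x$ be the image of the corner $(u,v)=(0,\infty)$. It lies on $A$, which has one branch there, given by $z\to\infty$. It also lies on $A'$, because $Q$ has degree $n-m$ in $v$ and the monomial $v^{n-m}$ is not invariant.

Put $z=1/w$, $k=yw^m$ and $\mu=\max(q-m,\,n-3m)$. Then $w^\mu R_s$ is a polynomial in $y,w,s$. At $w=s=0$ it has the form $(1-\lambda y)Q_0(y)$. If $\mu=q-m$, the value $Q_0(1/\lambda)$ is a non-constant affine function of the coefficient of $z^q$ in $p$. Otherwise $Q_0=\lambda^{-1}y^2$. So $Q_0(1/\lambda)\ne0$, and the implicit function theorem gives a root $y=y(w,s)$ with $y(w,0)=1/\lambda$. As $w\to0$, we have $u^n=yw^m\to0$ and $v^n=y^2w^{2m-n}\to\infty$. So this root parametrizes a local component of $\cY_\gamma$ at $x$ whose central fibre is $A$ alone. No other local component contains $A$, because the central curve is reduced.

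\emph{Case $m=0$ or $2m=n$.} The intersections of the two factors are given by $z^n=-\lambda^3$ if $m=0$, and by $p(z)-\lambda z^q-\lambda^{-2}=0$ if $2m=n$. The last polynomial is $(1-z)^{2\eps}$ times a general polynomial of degree $q-2\eps$. In the closed case $n$ is even, so $q\ge4$. Thus in all cases $A\cap A'$ contains two nodes $(k_1,z_1)$, $(k_2,z_2)$ with distinct $z_1,z_2\notin\{0,1\}$.

The family $R+k(1-z)^{3\eps}(s_0+s_1z)$ lies in $\cB$. The critical values of this polynomial near the two nodes have the differentials $k_i(1-z_i)^{3\eps}(ds_0+z_i\,ds_1)$, which are independent. Let $\gamma$ be the arc on which the first critical value vanishes, and let $x$ be the first node. By the Morse lemma with parameters, $\cY_\gamma$ has two local components at $x$, with central fibres $A$ and $A'$. The second node is smoothed along $\gamma$. If $\gamma$ lay in $Z_m$, the two factors would vary continuously and that node would persist. Hence the general curve over $\gamma$ is integral.
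\end{proof}

\end{document}
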